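\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TW}{\mathsf{TW}_2}
\newcommand{\GUE}{\mathsf{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dto}{\overset{\mathcal{D}}{\longrightarrow}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A single contour for the phase transitions of batch latency\\ in a tandem of exponential queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

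\begin{abstract}
We give a short proof of the theorems of Baik and Nadakuditi on the time $L(m,n)$ that a batch of $n$ customers needs to cross $m$ exponential queues in equilibrium, with arbitrary service rates. The fluctuations of $L(m,n)$ are Tracy--Widom unless heavy traffic or a slow server takes over. We derive all three phases from the standard determinantal formula by dominated convergence on one fixed contour. The domination comes from an elementary identity applied to each factor of a product. The proof needs no paths of steepest descent, no localization near a critical point and no trace norm estimates, and it includes the case of several equally slow servers.
\end{abstract}

\section{Introduction}

A batch of $n$ customers enters a line of $m$ queues, and the last of them leaves after a time $L(m,n)$. Glynn and Whitt \cite{GW} studied this latency for queues that start empty. Baik and Nadakuditi \cite{BN} considered exponential servers with arbitrary rates, in equilibrium with a Poisson stream of rate $\alpha$. They found the first two terms of $L(m,n)$ for large $m$ and $n$, and showed that both change when $\alpha$ rises above a threshold or the slowest service rate falls below it.

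Their proof starts from a known Fredholm determinant and carries out a separate steepest-descent analysis in each of the three phases. The contours are defined implicitly and depend on all the rates. For the uniform estimates and the convergence in trace norm, the reader is referred to the arguments of \cite{BBP,EK}.

In this paper we start from the same determinant and replace the three analyses by one estimate, Lemma~\ref{lem:product}. The idea is to rescale before choosing a contour. The integrand is then a product whose zeros and poles escape to infinity, and it converges for the same reason that characteristic functions converge in the central limit theorem. Along a ray of slope $\pm1$ from any real point, its modulus can be bounded one factor at a time. Dominated convergence does the rest. The only results about the model that we quote are two exact statements for finite $m$ and $n$, Propositions~\ref{prop:reich} and~\ref{prop:det}.

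Section~\ref{sec:main} contains the statements and a comparison with earlier methods. An example is given in Section~\ref{sec:example}, and Section~\ref{sec:intuition} motivates the contour. The whole proof is in Section~\ref{sec:proof}.

\section{Main results}\label{sec:main}

\subsection{Problem}

Customers pass in order through $m$ first-come first-served queues with unlimited waiting room. Service times are independent, and those at queue $i$ are exponential with rate $\mu_i$. The rates may depend on $m$. The first queue is fed by an independent Poisson process of rate $\alpha$, where $0\le\alpha<\min_i\mu_i$, and the system is stationary. At time $0$ a customer of this process arrives, and $n-1$ extra customers are placed directly behind. If $\alpha=0$, the $n$ customers enter an empty system. We write $L(m,n)$ for the time at which the last of them leaves queue $m$.

\subsection{Leading order}

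Let $\mu_{(m)}\le\dots\le\mu_{(1)}$ be the ordered rates. For $0\le r<m$ put
\[
 l_m^{(r)}(z)=\sum_{i=1}^{m-r}\frac1{\mu_{(i)}-z}+\frac nz .
\]
This function is strictly convex on $(0,\mu_{(m-r)})$ and tends to $+\infty$ at both ends. Let $\lambda_m^{(r)}$ be its minimizer there. We omit the superscript when $r=0$.

In both theorems $\alpha$ is fixed, $m,n\to\infty$ with $m/n\to\gamma\in(0,\infty)$, and
\begin{equation}\label{eq:standing}
 \alpha<\liminf \mu_{(m)}\le\limsup \mu_{(m)}<\infty .
\end{equation}
The three phases are the following.
\begin{enumerate}[(a)]
\item $\alpha<\liminf\lambda_m$ and $\liminf(\mu_{(m)}-\lambda_m)>0$.
\item $\limsup\lambda_m<\alpha$.
\item For a fixed $r\ge1$, $\mu_{(m)}=\dots=\mu_{(m-r+1)}$ and $\liminf(\lambda_m^{(r)}-\mu_{(m)})>0$.
\end{enumerate}

\begin{thm}[Leading order, \cite{BN}]\label{thm:first}
In cases (a), (b) and (c) respectively, the ratios
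\[
 \frac{L(m,n)}{l_m(\lambda_m)},\qquad \frac{L(m,n)}{l_m(\alpha)},\qquad \frac{L(m,n)}{l_m^{(r)}(\mu_{(m)})}
\]
tend to $1$ in probability.
\end{thm}

\subsection{Second order}

Let $\TW$ have the complex Tracy--Widom law. Let $\GUE_r$ be the largest eigenvalue of an $r\times r$ Hermitian matrix $M$ with density proportional to $e^{-\operatorname{tr}M^2/2}$. In particular $\GUE_1$ is $\mathcal N(0,1)$.

\begin{thm}[Second order, \cite{BN}]\label{thm:second}
In cases (a), (b) and (c) respectively,
\[
 \frac{L(m,n)-l_m(\lambda_m)}{(l_m''(\lambda_m)/2)^{1/3}}\dto\TW,\qquad
 \frac{L(m,n)-l_m(\alpha)}{(l_m'(\alpha))^{1/2}}\dto\mathcal N(0,1),\qquad
 \frac{L(m,n)-l_m^{(r)}(\mu_{(m)})}{\big(-(l_m^{(r)})'(\mu_{(m)})\big)^{1/2}}\dto\GUE_r .
\]
\end{thm}

\begin{rmk}
The hypotheses of \cite{BN} imply the ones above. There the empirical measure of the rates is assumed to converge weakly to a compactly supported law; we keep only its consequence $\limsup\mu_{(m)}<\infty$. In case (c) it is also assumed that $\mu_{(m)}-\lambda_m\to0$, which we do not need, and that $\liminf(\mu_{(m-r)}-\mu_{(m)})>0$, which follows from $\lambda_m^{(r)}<\mu_{(m-r)}$. The limit $\GUE_r$ for $r>1$ appears in \cite{BN} as a remark with a sketch of proof. That paper also deduces from \cite[Theorem 1]{BP} that $L(m,n)$ is distributed as the largest eigenvalue of a Wishart-type matrix. We neither use nor reprove this identity.
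\end{rmk}

\subsection{Related results and methods}

The following works are the closest to this one.
\begin{enumerate}[(1)]
\item For $\alpha=0$, equal rates were treated by Johansson \cite{Joh}, and finitely many exceptional rates by Baik, Ben Arous and P\'ech\'e \cite{BBP}. We take from \cite{BBP} the factorization of the kernel into two single integrals, and the way the Hermite kernel arises from a residue.
\item Case (a) with $\alpha=0$ and bounded rates is due to El Karoui \cite{EK} and Onatski \cite{On}. The contour around the rates in \cite{EK} is built from four pieces adapted to the smallest and largest rate. Hachem, Hardy and Najim \cite{HHN}, who treat all regular spectral edges, obtain their contours from the maximum principle for subharmonic functions.
\item Rays at angle $\pi/4$ have been used before. For related inhomogeneous particle systems, Borodin and Petrov \cite{BoPe} and Knizel, Petrov and Saenz \cite{KPS} show that such rays from the critical point are contours of descent, and in \cite{BoPe} the sign is checked rate by rate. There the rays are paired with a circle in a steepest-descent analysis whose estimates depend on the phase. Dimitrov \cite{Dim} uses such rays in both variables for Airy kernels with infinitely many parameters.
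\item Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} obtain the leading order in much greater generality, by comparison with stationary models.
\end{enumerate}
What we add is Lemma~\ref{lem:product}(ii), a bound in the rescaled variable along rays whose vertex is arbitrary. Moving the vertex away from the critical point brings the Gaussian phases under the same bound as the Tracy--Widom phase, and a reflection makes a second contour unnecessary.

\section{Example and discussion}\label{sec:example}

Theorem~\ref{thm:second} will be deduced from Proposition~\ref{prop:limit}, which assumes nothing about $m/n$ and allows the parameters to approach the threshold.

\begin{example}[Equal rates near the threshold]
Let $m=n$ and $\mu_i=1$ for all $i$, so that $\lambda_m=\frac12$. Let $\alpha\in[0,1)$ depend on $m$. Proposition~\ref{prop:limit} with $p=\frac12$ gives
\[
 \frac{L(m,m)-4m}{(16m)^{1/3}}\dto\TW\qquad\text{if } m^{1/3}(\tfrac12-\alpha)\to\infty .
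\]
If $\alpha>\frac12$, take $p=\alpha$ and $\sigma^2=l_m'(\alpha)=m(2\alpha-1)\alpha^{-2}(1-\alpha)^{-2}$. Then $\sigma^2(1-\alpha)^2\ge m(2\alpha-1)$ and $l_m''(\alpha)/\sigma^3\le4m^{-1/2}(2\alpha-1)^{-3/2}$, so
\[
 \frac{L(m,m)-l_m(\alpha)}{\sigma}\dto\mathcal N(0,1)\qquad\text{if } m^{1/3}(\alpha-\tfrac12)\to\infty .
\]
Thus the proof reaches the critical window of width $m^{-1/3}$ known from \cite{BBP} on both sides.
\end{example}

\section{Intuition for the contour}\label{sec:intuition}

After rescaling, a server contributes to the integrand the moment generating function of a small centered exponential variable, and a customer contributes the reciprocal of such a function at $-u$. In the logarithm of the product the quadratic terms of servers and customers have opposite signs, while the cubic terms all have the same sign. The limit is $\exp(\kappa_2u^2/2+\kappa_3u^3/3)$ with $\kappa_3\ge0$. The Tracy--Widom phase is the one in which the quadratic terms cancel.

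On the ray $u=y+t+\ii t$, with $y$ real,
\[
 \frac{d}{dt}\re\Big(\frac{\kappa_2u^2}2+\frac{\kappa_3u^3}3\Big)=\kappa_2y+\kappa_3(y^2-2t^2).
\]
We can make this as negative as we wish, by taking $t$ large if $\kappa_3>0$ and by moving $y$ otherwise. Lemma~\ref{lem:product} says that the product inherits the resulting exponential decay along the entire ray, even where it is far from its limit.

\section{Proof of Theorems \ref{thm:first} and \ref{thm:second}}\label{sec:proof}

\subsection{Formula for the distribution function}

Fredholm determinants are understood as the series
\begin{equation}\label{eq:series}
 \det(1-K)_{(s,\infty)}=1+\sum_{N\ge1}\frac{(-1)^N}{N!}\int_{(s,\infty)^N}\det\big(K(\xi_i,\xi_j)\big)_{i,j=1}^N\,d\xi_1\cdots d\xi_N .
\end{equation}
No term changes if $K$ is transposed or multiplied by $f(\eta)/f(\xi)$. Let $\varphi$ be the standard normal density, and define the Hermite polynomials by $e^{\xi u-u^2/2}=\sum_j\He_j(\xi)u^j/j!$. They satisfy $\He_j'=j\He_{j-1}$ and $(\He_j\varphi)'=-\He_{j+1}\varphi$. The distribution functions of $\TW$ and $\GUE_r$ at $s$ are given by \eqref{eq:series} with the kernels
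\begin{equation}\label{eq:limitkernels}
 \int_0^\infty\Ai(\xi+t)\Ai(\eta+t)\,dt
 \qquad\text{and}\qquad
 \sum_{j=0}^{r-1}\frac{\He_j(\xi)\He_j(\eta)}{j!}\,\varphi(\eta),
\end{equation}
respectively \cite{TW,Mehta}. We use two known facts.

\begin{prop}[\cite{Reich}; see {\cite[Section 2.2]{Kelly}}]\label{prop:reich}
In the stationary tandem, the sojourn times of an arriving customer at queues $1,\dots,m$ are independent and exponential with rates $\mu_1-\alpha,\dots,\mu_m-\alpha$.
\end{prop}

\begin{prop}[{\cite[Section 2 and Theorem 3]{BP}}, after \cite{Joh,Ok}]\label{prop:det}
For $i\le m$ and $j\le n$, let $w(i,j)$ be independent exponential variables with rates $a_i+b_j>0$, and let
\begin{equation}\label{eq:recursion}
 L(i,j)=\max\{L(i-1,j),L(i,j-1)\}+w(i,j),\qquad L(i,0)=L(0,j)=0 .
\end{equation}
Then $\Prob\{L(m,n)\le x\}=\det(1-K)_{(x,\infty)}$ for $x>0$, where
\begin{equation}\label{eq:K}
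 K(\xi,\eta)=\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{\Phi(z)}{\Phi(w)}\,\frac{e^{\eta w-\xi z}}{w-z}\,dz\,dw,
 \qquad \Phi(z)=\frac{\prod_{j=1}^n(z+b_j)}{\prod_{i=1}^m(a_i-z)} .
\end{equation}
Here $z$ and $w$ run counterclockwise over circles around the poles and the zeros of $\Phi$ respectively, with $\re w<\re z$.
\end{prop}

(In \cite{BP} one has $n\le m$. The other case follows by transposing the array and substituting $(z,w)\mapsto(-w,-z)$.)

Number the customers of the batch in order of service. Let $w(i,1)$ be the sojourn time of the first one at queue $i$, and for $j\ge2$ let $w(i,j)$ be the service time of customer $j$ there. The batch stays consecutive, so its departure times obey \eqref{eq:recursion}. The first customer is unaffected by those behind. Hence, by Proposition~\ref{prop:reich} (trivially if $\alpha=0$), Proposition~\ref{prop:det} applies with $a_i=\mu_i$, $b_1=-\alpha$ and $b_2=\dots=b_n=0$. As in \cite{BN}, we arrive at \eqref{eq:K} with
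\[
 \Phi(z)=\frac{(z-\alpha)\,z^{n-1}}{\prod_{i=1}^m(\mu_i-z)} .
\]

\subsection{Scaling and factorization of the kernel}

Let $n\ge2$. Choose a point $p>0$ with $\alpha\le p\le\mu_{(m)}$, and a scale $\sigma>0$. Let $k$ be the order of $\Phi$ at $p$, counted positively for a zero and negatively for a pole. Let $D$ be the list of the numbers $\sigma(q-p)$, where $q\ne p$ runs over the zeros and poles of $\Phi$ with multiplicity. Poles give positive entries and zeros give negative entries. Put
\[
 \delta=\min_{d\in D}|d|,\qquad \ell(z)=\sum_{i:\,\mu_i\ne p}\frac1{\mu_i-z}+\frac nz .
\]
We prove the following statement, in which $n$, $\alpha$, $p$, $\sigma$ and the rates may all depend on $m$.

\begin{prop}\label{prop:limit}
Suppose that $k$ is fixed and that, as $m\to\infty$,
\[
 \delta\to\infty,\qquad \frac{\ell'(p)}{\sigma^2}\to\kappa_2,\qquad \frac{\ell''(p)}{2\sigma^3}\to\kappa_3 ,
\]
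where $(\kappa_2,\kappa_3,k)$ is one of the triples
\begin{equation}\label{eq:types}
 (0,1,0),\qquad(1,0,r),\qquad(-1,0,-r),\qquad r\ge1 .
\end{equation}
Then $\ell(p)/\sigma\to\infty$, and $(L(m,n)-\ell(p))/\sigma$ converges in distribution to $\TW$ for the first triple and to $\GUE_r$ for the other two.
\end{prop}

These hypotheses are in force through Section~\ref{sec:convergence}. Consider the sums of $|d|^{-1}$, $\sgn(d)\,d^{-2}$ and $|d|^{-3}$ over $D$. If the zero of $\Phi$ at $\alpha$ were moved to $0$, they would equal $\ell(p)/\sigma$, $\ell'(p)/\sigma^2$ and $\ell''(p)/(2\sigma^3)$ exactly. The move changes or adds one term of size $O(1/\delta)$. Therefore
\begin{equation}\label{eq:sums}
 c:=\sum_{d\in D}\frac1{|d|}=\frac{\ell(p)}\sigma+o(1),\qquad
 \sum_{d\in D}\frac{\sgn d}{d^2}\to\kappa_2,\qquad
 \sum_{d\in D}\frac1{|d|^3}\to\kappa_3 .
\end{equation}
Since $c\ge\delta\sum d^{-2}\ge\delta^2\sum|d|^{-3}$ and $(\kappa_2,\kappa_3)\ne(0,0)$, we get $c\to\infty$, and so $\ell(p)/\sigma\to\infty$. It remains to find the limit law of $L(m,n)/\sigma-c$.

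Define
\[
 Q_D(u)=\prod_{d\in D}\Big(1-\frac ud\Big)^{-\sgn d}e^{-u/|d|},\qquad
 A_{D,k}(\xi)=-\frac1{2\pi\ii}\oint u^kQ_D(u)e^{-\xi u}\,du ,
\]
where the contour goes counterclockwise around all poles. Then
\[
 \Phi(p+u/\sigma)=\text{const}\cdot u^kQ_D(u)e^{cu},\qquad 1/Q_D(-v)=Q_{-D}(v).
\]
In \eqref{eq:K} put $z=p+u/\sigma$ and $w=p-v/\sigma$, and write $1/(u+v)=\int_0^\infty e^{-t(u+v)}dt$. This gives $\sigma K(\sigma(c+\xi),\sigma(c+\eta))=e^{\sigma p(\eta-\xi)}\KK(\xi,\eta)$, where
\begin{equation}\label{eq:factor}
 \KK(\xi,\eta)=(-1)^k\int_0^\infty A_{D,k}(\xi+t)\,A_{-D,-k}(\eta+t)\,dt .
\end{equation}
Fix $s\in\R$. As soon as $c+s>0$, we have
\begin{equation}\label{eq:cdf}
 \Prob\{L(m,n)/\sigma-c\le s\}=\det(1-\KK)_{(s,\infty)} .
\end{equation}

The next two lemmas use only $\delta\to\infty$ and the two limits in \eqref{eq:sums}. Replacing $(D,k)$ by $(-D,-k)$ fixes the first triple in \eqref{eq:types} and exchanges the other two. So the lemmas apply to both factors in \eqref{eq:factor}. Constants $C$ do not depend on $m$, $t$, $\xi$ or $\eta$.

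\subsection{The product estimate}

\begin{lem}\label{lem:product}
\begin{enumerate}[(i)]
\item $Q_D(u)\to\exp(\kappa_2u^2/2+\kappa_3u^3/3)$ uniformly on compact subsets of $\C$.
\item Fix $y\in\R$, $T>0$ and $\theta>\kappa_2y+\kappa_3(y^2-2T^2)$. For all large $m$,
\[
 |Q_D(y+t\pm\ii t)|\le Ce^{\theta t}\qquad\text{for all } t\ge T .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The logarithmic derivative of $Q_D$ is
\[
 h(u)=\sum_{d\in D}\Big(\frac{\sgn d}{d-u}-\frac1{|d|}\Big)
 =u\sum_{d\in D}\frac{\sgn d}{d^2}+u^2\sum_{d\in D}\frac1{|d|^3(1-u/d)} .
\]
As $\delta\to\infty$, it tends to $\kappa_2u+\kappa_3u^2$ uniformly on compact sets. Since $Q_D(0)=1$, (i) follows.

For real $x\ne0$ we have $|x-t-\ii t|^2=x(x-2t)+2t^2$, and hence
\[
 \re\frac{(1+\ii)\sgn x}{x-t-\ii t}=\frac{x(x-2t)}{|x|\,|x-t-\ii t|^2}=\frac1{|x|}-\frac{2t^2}{|x|\,|x-t-\ii t|^2} .
\]
Let $\delta>|y|$, so that $x=d-y$ has the sign of $d$, and sum over $d\in D$. With $u=y+t+\ii t$ and $t\ge T$,
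\[
 \frac d{dt}\log|Q_D(u)|=h(y)-\sum_{d\in D}\frac{2t^2}{|d-y|\,|d-u|^2}
 \le h(y)-\sum_{d\in D}\frac{2T^2}{(|d|+|y|+2T)^3},
\]
because $|d-u|/t\le(|d|+|y|+2T)/T$. The right side does not depend on $t$ and tends to $\kappa_2y+\kappa_3y^2-2T^2\kappa_3$, so it is eventually less than $\theta$. Integrate from $t=T$, where $Q_D$ is bounded by (i). The lower ray follows by complex conjugation.
\end{proof}

\subsection{Convergence of the determinant}\label{sec:convergence}

\begin{lem}\label{lem:A}
Let $\xi\ge s$. For the three triples in \eqref{eq:types}, $A_{D,k}(\xi)$ converges respectively to
\[
 \Ai(\xi),\qquad \He_r(\xi)\varphi(\xi),\qquad \frac{(-1)^r}{(r-1)!}\He_{r-1}(\xi).
\]
For all large $m$ and all $\xi\ge s$, it is bounded in modulus by $Ce^{-2\xi}$ if $k\ge0$, and by $Ce^{\xi}$ in all cases.
\end{lem}

\begin{proof}
Choose $y$ and $T>0$ with $y+T\ge2$ and $\kappa_2y+\kappa_3(y^2-2T^2)<s-1$. To do so, take $y=-\kappa_2(|s|+2)$ and then $T$ large. Let $\Gamma$ be the contour
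\[
 u=y+\max\{T,|t|\}+\ii t,\qquad t\in\R,
\]
oriented upwards. It consists of a vertical segment and two rays, does not depend on $m$, and lies in $\re u\ge2$. Apply Lemma~\ref{lem:product}(i) on the segment and Lemma~\ref{lem:product}(ii), with $\theta=s-1$, on the rays. Since $|e^{-\xi u}|\le e^{-s\re u}e^{-2(\xi-s)}$, we obtain for large $m$
\begin{equation}\label{eq:dom}
 |Q_D(u)e^{-\xi u}|\le Ce^{-|t|-2\xi},\qquad u\in\Gamma,\quad\xi\ge s .
\end{equation}

For large $m$ the nonzero poles of $u^kQ_D(u)e^{-\xi u}$ lie to the right of $\Gamma$. This function is $e^{-(c+\xi)u}$ times a rational function, and $c+\xi\ge c+s>0$. So $\Gamma$ may be closed to the right, which gives
\begin{equation}\label{eq:A}
 A_{D,k}(\xi)=\frac1{2\pi\ii}\int_\Gamma u^kQ_D(u)e^{-\xi u}\,du-\Res_{u=0}\,u^kQ_D(u)e^{-\xi u}.
\end{equation}
The integral is at most $Ce^{-2\xi}$ in modulus by \eqref{eq:dom}. The residue vanishes if $k\ge0$. Otherwise it is a polynomial in $\xi$ of degree $r-1$, whose coefficients converge by Lemma~\ref{lem:product}(i). This proves the bounds. By dominated convergence, the limit of $A_{D,k}(\xi)$ is the right side of \eqref{eq:A} with $Q_D$ replaced by $e^{u^3/3}$, $e^{u^2/2}$ or $e^{-u^2/2}$, and \eqref{eq:dom} holds for these limits as well.

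For the first triple we have the contour integral that defines $\Ai(\xi)$. For the second we straighten $\Gamma$ to the line $\re u=y+T$ and get the Gaussian integral $(-d/d\xi)^r\varphi(\xi)=\He_r(\xi)\varphi(\xi)$. For the third we close $\Gamma$ to the right, so that the integral vanishes, and read the residue from the generating function of the $\He_j$. To justify the last two deformations, note that $\re(u^2/2-\xi u)$ is convex on horizontal segments and $\re(-u^2/2-\xi u)$ is convex on vertical segments. On a connecting segment the exponential is thus largest at an endpoint, where it is $O(e^{-|t|})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Replacing $(D,k)$ by $(-D,-k)$ transposes $\KK$, so in finding the limit of the determinant in \eqref{eq:cdf} we may assume $k\le0$. By Lemma~\ref{lem:A}, the integrand in \eqref{eq:factor} is at most $Ce^{\xi-2\eta-t}$ in modulus for $\xi,\eta\ge s$. Hence $|\KK(\xi,\eta)|\le Ce^{\xi-2\eta}$, and $\KK$ converges pointwise. If $k=0$, the limit is the first kernel in \eqref{eq:limitkernels}. If $k=-r$, the limit is
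\[
 S_r(\xi,\eta)=\frac1{(r-1)!}\int_0^\infty\He_{r-1}(\xi+t)\He_r(\eta+t)\varphi(\eta+t)\,dt .
\]
Integration by parts gives $S_r=S_{r-1}+\He_{r-1}(\xi)\He_{r-1}(\eta)\varphi(\eta)/(r-1)!$, with $S_0=0$. So $S_r$ is the second kernel in \eqref{eq:limitkernels}. Finally, Hadamard's inequality gives
\[
 \big|\det\big(\KK(\xi_i,\xi_j)\big)_{i,j=1}^N\big|\le C^NN^{N/2}e^{-\xi_1-\dots-\xi_N},
\]
so dominated convergence applies to the series \eqref{eq:series}.
\end{proof}

\subsection{Cases (a), (b) and (c)}

It remains to choose $p$ and $\sigma$. We take $p=\lambda_m$, $\alpha$ and $\mu_{(m)}$ in the three cases. By \eqref{eq:standing} and the hypothesis of the case, $p$ is bounded, and for large $m$ its distance to $0$ and to every zero or pole $q\ne p$ of $\Phi$ is bounded below. Hence $\ell''(p)=O(n)$, and $\delta\to\infty$ whenever $\sigma\to\infty$. We also have $\ell''(z)\ge2n/z^3$ between $0$ and the first positive pole of $\ell$.

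\paragraph{Case (a).} Here $k=0$, $\ell=l_m$ and $\ell'(p)=0$. Take $\sigma^3=\ell''(p)/2\ge n/p^3$. Proposition~\ref{prop:limit} applies with the triple $(0,1,0)$.

\paragraph{Case (b).} Here $\alpha>0$, so $k=1$, and $\ell=l_m$. Take
\[
 \sigma^2=\ell'(\alpha)=\int_{\lambda_m}^{\alpha}\ell''(z)\,dz\ge\frac{2n(\alpha-\lambda_m)}{\alpha^3} .
\]
Then $\sigma\to\infty$ and $\ell''(p)/\sigma^3=O(n^{-1/2})$. The triple is $(1,0,1)$.

\paragraph{Case (c).} For some $\varepsilon>0$ and all large $m$ we have $p+\varepsilon\le\lambda_m^{(r)}<\mu_{(m-r)}$. So $k=-r$ and $\ell=l_m^{(r)}$. Take
\[
 \sigma^2=-\ell'(p)=\int_p^{\lambda_m^{(r)}}\ell''(z)\,dz\ge\frac{2n\varepsilon}{(p+\varepsilon)^3} .
\]
Again $\sigma\to\infty$ and $\ell''(p)/\sigma^3=O(n^{-1/2})$. The triple is $(-1,0,-r)$.

\medskip
This proves Theorem~\ref{thm:second}. In each case $(L(m,n)-\ell(p))/\sigma$ is tight and $\ell(p)/\sigma\to\infty$, so $L(m,n)/\ell(p)\to1$ in probability. This proves Theorem~\ref{thm:first}. \qed

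\end{document}
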